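\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1in, bottom=0.8in, left=0.8in, right=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}_3}
\newcommand{\AT}{\mathrm{AT}}

\begin{document}

\title{A density theorem for the Alon--Tarsi number and 3-choosability of planar graphs with forbidden cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph that is not 3-choosable has a subgraph $H$ with the following property: if deleting the edges of $t\ge1$ edge-disjoint triangles from $H$ leaves $c$ components, then $3|E(H)|\ge 5|V(H)|-2+c-t$. The bound is sharp. It adds a triangle term to the Kostochka--Yancey bound, and it holds even for the Alon--Tarsi number. We deduce that a planar graph with no cycle of length 4 or 6 is 3-choosable if its triangles are vertex-disjoint, or if it misses one of the cycle lengths $7,\dots,11$. We also deduce that planar graphs with no cycle of length $4$, $i$ or $j$ are 3-choosable for seven of the ten pairs $5\le i<j\le 9$.
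\end{abstract}

\textbf{Keywords}: list coloring; Alon--Tarsi number; Erd\H{o}s problem; potential method; discharging

\section{Introduction}

Steinberg's conjecture, that planar graphs with no 4- or 5-cycles are 3-colorable, is false \cite{CA}. The relaxation due to Erd\H{o}s asks how many short cycle lengths have to be excluded. Excluding the lengths $4,\dots,7$ suffices for 3-colorability \cite{BGRS}, and the case of the lengths $4,5,6$ is open. For 3-choosability, Dvo\v{r}\'{a}k and Postle \cite{DP} showed that excluding $4,\dots,8$ suffices.

Two related problems ask for fewer excluded lengths; see \cite{KJW}. The first asks whether $4$ and one other length are enough. It is open for the lengths $4$ and $6$, where a positive answer would also answer Erd\H{o}s. The second asks for which pairs $5\le i<j\le9$ it is enough to exclude $4$, $i$ and $j$. The account in \cite{KJZ} lists six pairs for which 3-colorability has been proved:
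$$(5,7),\ (5,8),\ (6,7),\ (6,8),\ (6,9),\ (7,9).$$
Kang, Jin and Zhu \cite{KJZ} strengthened the case $(7,9)$ to DP-3-colorability, and Jin, Kang and Zhu \cite{JKZ} did the same for $(6,8)$. We know of no published list version for any other pair.

These theorems were proved one class at a time, each with its own reducible configurations. Kostochka and Yancey \cite{KY} found a different route to Gr\"otzsch's theorem, through the following result on general graphs. Further planar applications appear in \cite{BKLY}.

\begin{theorem}[\cite{KY}]\label{thm-KY}
Every graph that is not 3-colorable has a subgraph $H$ with $3|E(H)|\ge5|V(H)|-2$.
\end{theorem}

Theorem \ref{thm-KY} does not reach the results above, for two reasons. It says nothing about lists; there, the best bound we know in the literature has $8/5$ in place of $5/3$ \cite{BCKX}. Also, a planar graph without cycles of length $4,\dots,7$ can have so many triangles that its average degree exceeds $10/3$. Our main theorem removes both obstacles.

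Write $\AT(G)\le3$ if the polynomial $\prod_{uv\in E(G)}(x_u-x_v)$, taken over the integers, has a monomial with nonzero coefficient in which every exponent is at most $2$. Such a graph is 3-choosable by the theorem of Alon and Tarsi \cite{AT}, and online 3-choosable by a theorem of Schauz \cite{Sch}.

\begin{theorem}\label{thm-main}
Every graph $G$ with $\AT(G)>3$, and hence every graph that is not 3-choosable, has a subgraph $H$ such that $3|E(H)|\ge5|V(H)|-2$. Moreover, $H$ can be chosen so that
$$3|E(H)|\ge5|V(H)|-2+c-t$$
whenever deleting the edges of $t\ge1$ edge-disjoint triangles from $H$ leaves $c$ components.
\end{theorem}

Since $c\ge|V(H)|-|E(H)|+3t$, the second inequality implies $2|E(H)|\ge3|V(H)|+t-1$. Both inequalities of the theorem are sharp. Combine $t$ copies of $K_4$ by Haj\'os sums that preserve one triangle in each copy. The resulting 4-critical graph has $3t+1$ vertices and $5t+1$ edges, and it has $c\ge t$.

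Theorem \ref{thm-main} has the following consequences for planar graphs. The first concerns the lengths $4$ and $6$, and so also the problem of Erd\H{o}s.

\begin{theorem}\label{thm-46}
Let $G$ be a planar graph with no cycle of length $4$ or $6$. Then $\AT(G)\le3$ if at least one of the following holds:
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item no two triangles of $G$ share a vertex;
\item $G$ has no $k$-cycle, for some $k\in\{7,8,9,10,11\}$;
\item every 7-cycle shares edges with at most three triangles, and every 8-cycle with at most six.
\end{enumerate}
\end{theorem}

Montassier, Raspaud and Wang \cite{MRW} asked what distance between triangles makes planar graphs without 4-, 5- and 6-cycles 3-choosable. Yin and Yu \cite{YY} showed that distance $2$ suffices, even for DP-coloring. By part (1), distance $1$ suffices for list coloring, and 5-cycles may be allowed. Distance $0$ would be the list version of the problem of Erd\H{o}s.

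\begin{theorem}\label{thm-triples}
Let $(i,j)$ be one of the pairs
$$(5,7),\ (5,8),\ (6,7),\ (6,8),\ (6,9),\ (7,8),\ (7,9).$$
Every planar graph $G$ with no cycle of length $4$, $i$ or $j$ has $\AT(G)\le3$, and is therefore 3-choosable.
\end{theorem}

Thus all six cases listed in \cite{KJZ} hold for lists, and so does $(7,8)$. We do not settle the problem of Erd\H{o}s, and our argument does not cover the pairs $(5,9)$ and $(8,9)$. Nor does it give DP-colorability. In the language of $S_3$-signed graphs \cite{JKZ}, it covers the signatures in which all signs are even permutations.

The proof of Theorem \ref{thm-main} follows the potential method of \cite{KY}, and its two local reductions are algebraic versions of those used there. It has two new ingredients. The potential counts the components left by the triangles. The induction is carried out on the graph polynomial modulo $3$, where a subgraph can be contracted although no coloring of it has been chosen. Working in characteristic $p$ with exponents below $p$ is an idea from the study of nowhere-zero vectors and permanents \cite{AT89,DeVos}.

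\section{Null graphs and marked graphs}

In this section and the next, graphs may have loops and parallel edges. A \emph{$k$-vertex} is a vertex of degree $k$, and a \emph{$k^+$-vertex} is one of degree at least $k$.

For a graph $G$, let
$$A=\F[x_v\colon v\in V(G)]\big/\big(x_v^3\colon v\in V(G)\big),\qquad P_G=\prod_{uv\in E(G)}(x_u-x_v)\in A.$$
The element $P_G$ is defined up to sign.

\begin{definition}
A graph $G$ is \emph{null} if $P_G=0$. It is \emph{minimal null} if it is null and none of its proper subgraphs is null.
\end{definition}

If $G$ is not null, then $\AT(G)\le3$, and no subgraph of $G$ is null. The Combinatorial Nullstellensatz \cite{Alon} over $\F$ also shows that such a graph has a coloring $\phi\colon V(G)\to\F$ avoiding one prescribed value of $\phi(u)-\phi(v)$ on each edge $uv$. This is the statement about even permutations made above.

Cubing is additive in characteristic $3$, so the cube of every linear form is zero in $A$. Hence, if $y_1,\dots,y_n$ is any basis of the linear forms, then $A=\F[y_1,\dots,y_n]/(y_1^3,\dots,y_n^3)$. In particular, for a nonzero linear form $y$ and $F\in A$,
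\begin{equation}\label{eq-ann}
y^2F=0\quad\text{if and only if}\quad F\in yA.
\end{equation}

Let $X\subseteq V(G)$ be nonempty, and let $\Pi$ be a partition of $X$. We obtain $G_\Pi$ from $G$ by deleting the edges of $G[X]$, identifying each class of $\Pi$ to a \emph{new vertex}, and joining every two new vertices by an edge. If $\Pi$ has a single class, we write $G/X$ for $G_\Pi$.

\begin{lemma}\label{lem-contract}
Assume that $G$ is null and $G[X]$ is not.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item The graph $G/X$ is null.
\item Let $u,v\in X$ be distinct, and assume that $G[X]$ with an additional edge $uv$ is not null. Then $X$ has a partition $\Pi$ into two or three classes, with $u$ and $v$ in different classes, such that $G_\Pi$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in X$, and put $y_w=x_w-x_u$ for $w\in X$. Then $A=B\otimes C$, where $B$ is generated by the $y_w$ with $w\in X\setminus\{u\}$, and $C$ is generated by $x_u$ and the $x_w$ with $w\notin X$. The element $P=P_{G[X]}$ is a nonzero homogeneous element of $B$. Write $P_G=PQ$, where $Q$ is the product over the remaining edges, and let $Q_i$ be the part of $Q$ of degree $i$ in the $y_w$. Since $P_G=0$, we have $PQ_i=0$ for every $i$.

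(1) We have $Q_0=P_{G/X}\in C$, and $P\otimes Q_0=0$. Hence $Q_0=0$.

(2) Write $Q_1=\sum_m\lambda_m m$, where $m$ runs over the monomial basis of $C$ and each $\lambda_m$ is a linear form in the $y_w$. Then $P\lambda_m=0$ for all $m$. By assumption $Py_v\ne0$, so $y_v$ is not in the span of the $\lambda_m$. Choose a linear functional $\delta$ with $\delta(\lambda_m)=0$ for all $m$ and $\delta(y_v)=1$. Let $\Pi$ consist of the nonempty sets $X_i=\{w\in X\colon\delta(y_w)=i\}$, $i\in\F$. Then $u\in X_0$ and $v\in X_1$.

Let $r_i$ be the variable of the new vertex that replaces $X_i$, and let $z=r_1-r_0$. Let $Q'$ be obtained from $Q$ by substituting $r_i$ for $x_w$ whenever $w\in X_i$. If $X_2=\emptyset$, then each $y_w$ becomes $\delta(y_w)z$. Both $Q_0$ and $Q_1$ vanish under this substitution, so $z^2$ divides $Q'$, and $P_{G_\Pi}=\pm zQ'=0$.

If $X_2\ne\emptyset$, put $s=r_0+r_1+r_2$. Then $r_2-r_0=s-z$ and $r_2-r_1=s+z$, so the triangle on the new vertices contributes $z(s^2-z^2)=zs^2$. Modulo $s$, each $y_w$ again becomes $\delta(y_w)z$. Thus $Q'$ lies in the ideal $(s,z^2)$, and $P_{G_\Pi}=\pm zs^2Q'=0$.
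\end{proof}

\begin{lemma}\label{lem-conn}
A minimal null graph is either a single loop, or is loopless and 3-edge-connected and has no cut vertex.
\end{lemma}

\begin{proof}
A loop is null, so assume that $G$ is minimal null and loopless. Clearly $G$ has no isolated vertex. Suppose that $G$ is the union of two proper subgraphs $G_1$ and $G_2$ with at most one common vertex. Up to an isolated vertex, $G/V(G_1)$ is $G_2$. This contradicts Lemma \ref{lem-contract}(1).

Suppose that $V(G)$ has a partition $\{X,Y\}$ with at most two edges between $X$ and $Y$. By two applications of Lemma \ref{lem-contract}(1), the graph $(G/X)/Y$ is null. But its polynomial is $\pm(x-y)^k$ with $k\le2$, which is nonzero.
\end{proof}

\begin{lemma}\label{lem-local}
Let $G$ be a simple null graph.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Let $xyz$ be a triangle in which $x$ and $y$ are 3-vertices, with neighbors $a$ and $b$, respectively, outside the triangle. Then $G-x-y$ with an additional edge $ab$ is null.
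\item Let $u$ and $v$ be adjacent 3-vertices, and let $a,b$ be the other neighbors of $v$. Then the graph obtained from $G-u-v$ by identifying $a$ and $b$ is null.
\item If $C$ is an induced even cycle of 3-vertices, then $G-V(C)$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
We denote each variable by the name of its vertex, and let $P$ be the polynomial of the graph that remains when the stated vertices are deleted.

(1) The coefficient of $x^2y^2$ in $(x-y)(x-z)(y-z)(x-a)(y-b)$ is $b-a$. Hence $P\cdot(a-b)=0$.

(2) Let $s$ be the sum of the variables of the two neighbors of $u$ other than $v$. Taking the coefficient of $u^2$ in $P_G$ gives $P\cdot(v-a)(v-b)(v+s)=0$. The coefficients of $v^2$ and $v$ show that $P$ annihilates both $s-(a+b)$ and $ab-(a+b)s$. It therefore annihilates $ab-(a+b)^2=-(a-b)^2$. By \eqref{eq-ann}, $P$ vanishes modulo $a-b$.

(3) The coefficient of $\prod_{v\in V(C)}v^2$ in $P_G$ is $\pm2P$.
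\end{proof}

\begin{definition}
A \emph{marked graph} is a graph $H$ with a family of pairwise edge-disjoint triangles, called \emph{marked}. An edge is \emph{plain} if it lies in no marked triangle. The \emph{plain components} of $H$ are the components of the spanning subgraph formed by the plain edges.

Let $t(H)$ be the number of marked triangles and $c(H)$ the number of plain components. Let $\iota(H)=1$ if $t(H)>0$, and $\iota(H)=0$ otherwise. The \emph{potential} of $H$ is
$$\rho(H)=5|V(H)|-3|E(H)|+c(H)-t(H)+\iota(H).$$
\end{definition}

A subgraph inherits the marked triangles that it contains entirely. All its other edges are plain in it. An edge that we add to a graph is always plain.

Every graph with $\AT(G)>3$ is null, and so has a minimal null subgraph. That subgraph is connected by Lemma \ref{lem-conn}. Hence Theorem \ref{thm-main} follows from the next statement.

\begin{theorem}\label{thm-marked}
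Every minimal null marked graph $G$ satisfies $\rho(G)\le3$.
\end{theorem}

\section{The proof of Theorem \ref{thm-marked}}

Let $G$ be a minimal null marked graph with $\rho(G)\ge4$ and with as few vertices as possible. A single loop has potential $3$. So $G$ is loopless and 3-edge-connected, and has no cut vertex.

\subsection{Potentials of subgraphs}

A subgraph $R$ of $G$ is \emph{solid} if it is 2-edge-connected and has at least two vertices. We consider two ways to enlarge a solid subgraph $R$. Both preserve solidity.

An \emph{edge step} adds an edge of $G$ with both ends in $R$. It lowers $\rho$ by at least $2$. Indeed, if the edge does not complete a marked triangle, then $\rho$ drops by $3$, or by $4$ if the edge joins two plain components. If it completes a marked triangle, then $-3|E|-t$ drops by $4$, and two edges cease to be plain. This raises $c$ by at most $2$, and by at most $1$ when $t(R)=0$, because $R$ is solid. So $c+\iota$ rises by at most $2$.

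A \emph{vertex step} adds a new vertex and two edges that complete a marked triangle on an edge of $R$. It does not raise $\rho$. Indeed, $5|V|-3|E|-t$ drops by $2$. The new vertex is a plain component, and one edge ceases to be plain. If $t(R)=0$, the loss of that edge does not split a plain component. So again $c+\iota$ rises by at most $2$.

We call $R$ \emph{closed} if neither step is possible. In that case $R$ is induced, and every marked triangle not in $R$ has at most one vertex in $R$. Let $R^*$ be the closed subgraph obtained from $R$ by performing steps as long as possible.

\begin{lemma}\label{lem-closure}
If $R$ is solid, $V(R)\neq V(G)$ and $R^*=G$, then $\rho(R)\ge\rho(G)+4$.
\end{lemma}

\begin{proof}
Some vertex $v$ is added by a vertex step. Since $d_G(v)\ge3$, a third edge at $v$ is added later. Until then, both edges at $v$ belong to one marked triangle. As marked triangles are edge-disjoint, the third edge is added by an edge step and does not complete a marked triangle. It joins the plain component $\{v\}$ to another one, so it lowers $\rho$ by $4$.
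\end{proof}

We next record an inequality that will be used twice. Let $R\ne G$ be closed, let $X=V(R)$, and let $\Pi$ be a partition of $X$ into at most three classes. The marked triangles of $G$ outside $R$ remain triangles in $G_\Pi$, and we keep them marked.

Let $K$ be a minimal null subgraph of $G_\Pi$. It contains a new vertex, since otherwise it would be a proper subgraph of $G$. Let $B$ be the subgraph of $K$ induced by its new vertices. Let $R+K$ be the subgraph of $G$ formed by $R$ together with the vertices and edges of $K$ that are not in $B$. By Lemma \ref{lem-conn}, $R+K$ has more vertices than $R$. It is solid, since both $R$ and $(R+K)/X$ are 2-edge-connected.

At most $c(R)$ plain components of $R+K$ meet $X$. The others are plain components of $K$ that avoid $B$. Hence
\begin{equation}\label{eq-c}
c(R+K)\le c(R)+c(K)-1.
\end{equation}
Also $t(R+K)=t(R)+t(K)$, and therefore
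\begin{equation}\label{eq-glue}
\rho(R+K)\le\rho(R)+\rho(K)-1-\big(5|V(B)|-3|E(B)|\big)-\iota(R)\iota(K).
\end{equation}
Equality in \eqref{eq-glue} requires equality in \eqref{eq-c}.

\begin{lemma}\label{lem-gap}
Let $R\ne G$ be solid. Then $\rho(R)\ge\rho(G)+2$. If $V(R)\ne V(G)$, then $\rho(R)\ge\rho(G)+3$.
\end{lemma}

\begin{proof}
We use downward induction on $|V(R)|$. If $R$ is spanning, then $G$ is reached by edge steps, and we are done. Otherwise, by Lemma \ref{lem-closure}, we may assume that $R$ is closed. Let $X=V(R)$. By Lemma \ref{lem-contract}(1), $G/X$ has a minimal null subgraph $K$, and $\rho(K)\le3$ by the choice of $G$. Here $B$ is a single vertex, so \eqref{eq-glue} gives $\rho(R+K)\le\rho(R)-3$. By induction, $\rho(R+K)\ge\rho(G)$.
\end{proof}

Two parallel edges form a solid subgraph of potential $5$. By Lemma \ref{lem-gap}, they can occur only if $|V(G)|=2$. But then $G$ has at least three edges and $\rho(G)\le2$. Hence $G$ is simple.

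\begin{lemma}\label{lem-strong}
Let $R$ be solid with $V(R)\ne V(G)$. If $R$ is not a triangle, then $\rho(R)\ge8$.
\end{lemma}

\begin{proof}
Call a solid subgraph \emph{tight} if it is not spanning and has potential $\rho(G)+3$. By Lemma \ref{lem-gap}, it suffices to show that every tight subgraph is a triangle. If $R$ is tight, then $R^*$ is tight by Lemmas \ref{lem-closure} and \ref{lem-gap}, and no edge step is used in forming it. So we may assume that $R$ is closed. Let $X=V(R)$. A \emph{terminal} of $R$ is a vertex of $X$ with a neighbor outside $X$.

We first prove the following for every closed tight subgraph $R$:
\begin{quote}
$(\ast)$\quad $G/X$ is minimal null, and all terminals of $R$ lie in one plain component of $R$.
\end{quote}
Let $K$ be a minimal null subgraph of $G/X$. We have $\rho(G)\le\rho(R+K)\le\rho(R)-3=\rho(G)$. By Lemma \ref{lem-gap}, $R+K=G$, so $K=G/X$. Moreover, equality holds in \eqref{eq-c}, and $\iota(R)\iota(K)=0$. If $t(R)=0$, then $R$ has only one plain component. If $t(K)=0$, then $c(G)=c(R)$ and every edge outside $R$ is plain. The graph $G-X$ is connected, since $K$ has no cut vertex. Thus all plain components of $R$ containing terminals merge in $G$, and so there is only one of them. This proves $(\ast)$.

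Since $G$ has no cut vertex, $R$ has two distinct terminals $u$ and $v$. Let $e$ be an additional edge joining them. Suppose that $R+e$ is null, and let $H$ be a minimal null subgraph of it. Then $e\in E(H)$ and $\rho(H)\le3$. By Lemma \ref{lem-conn}, $H-e$ is a solid subgraph of $G$, and
$$\rho(H-e)=\rho(H)+3+c(H-e)-c(H)\le7\le\rho(G)+3.$$
By Lemma \ref{lem-gap}, equality holds throughout. Thus $H-e$ is tight, and $u$ and $v$ lie in different plain components of $H-e$. The closed tight subgraph $(H-e)^*$ is formed by vertex steps only, and these never merge plain components. It is contained in $R$, so $u$ and $v$ are terminals of it. This contradicts $(\ast)$ for $(H-e)^*$.

Hence $R+e$ is not null. Lemma \ref{lem-contract}(2) gives a partition $\Pi$ of $X$ into at most three classes, separating $u$ from $v$, such that $G_\Pi$ is null. Assume that $R$ is not a triangle. Then $|X|\ge4$, as $G$ is simple, and so $G_\Pi$ has fewer vertices than $G$. Let $K$ be a minimal null subgraph of $G_\Pi$. Then $\rho(K)\le3$.

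If $K$ had only one new vertex, it would be a subgraph of $G/X$ that omits the edges leaving $X$ at $u$, or those leaving $X$ at $v$. This is impossible by $(\ast)$. So $B$ has two or three vertices, and $5|V(B)|-3|E(B)|\ge6$. Now \eqref{eq-glue} gives $\rho(R+K)\le\rho(R)-4<\rho(G)$, contrary to Lemma \ref{lem-gap}.
\end{proof}

\subsection{Reducible configurations}

In this subsection and the next, a triangle may or may not be marked.

\begin{lemma}\label{lem-diamond}
No two triangles of $G$ share an edge.
\end{lemma}

\begin{proof}
The union of two such triangles is solid. Its potential is $6$ if neither triangle is marked, and $7$ otherwise. By Lemma \ref{lem-strong} it is spanning, so $G=K_4$. But $K_4$ has potential $3$, whether or not a triangle is marked.
\end{proof}

\begin{lemma}\label{lem-cherry}
Every triangle of $G$ contains at most one 3-vertex.
\end{lemma}

\begin{proof}
Suppose that $x,y,z,a,b$ are as in Lemma \ref{lem-local}(1). By Lemma \ref{lem-diamond}, $a\ne b$. Let $H$ be a minimal null subgraph of $G-x-y$ with the additional edge $ab$. Then $H$ contains this edge, and $\rho(H)\le3$.

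Replace the edge by the path $axyb$. This gives a solid subgraph $R$ of $G$ that is not a triangle, with $\rho(R)=\rho(H)+4\le7$. By Lemma \ref{lem-strong}, $R$ is spanning. It omits $xz$ and $yz$, so at least two edge steps are needed to reach $G$. Hence $\rho(G)\le7-4=3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-adjacent}
If a 3-vertex $v$ lies in no triangle, then all its neighbors are $4^+$-vertices.
\end{lemma}

\begin{proof}
Suppose that $v$ has neighbors $u,a,b$, where $u$ is a 3-vertex. Identify $a$ and $b$ in $G-u-v$ to a vertex $w$. Since $a$ and $b$ are not adjacent, the marked triangles of $G-u-v$ remain triangles. By Lemma \ref{lem-local}(2), the resulting graph has a minimal null subgraph $H$, and $\rho(H)\le3$. As $H$ is not a subgraph of $G$, it uses an edge at $a$ and an edge at $b$.

Split $w$ back into $a$ and $b$, and add the path $avb$. Call the resulting subgraph $R$. Since $H-w$ is connected, the path $avb$ lies on a cycle of $R$. Contracting this path gives $H$, so $R$ is solid. The two edges of the path are plain, so $\rho(R)=\rho(H)+4\le7$. But $R$ is not a triangle and does not contain $u$. This contradicts Lemma \ref{lem-strong}.
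\end{proof}

\subsection{Discharging in $G$}

Give each vertex $v$ the initial charge $ch(v)=5-\frac32d(v)$. The total charge is $5|V(G)|-3|E(G)|$. We apply two rules.
\begin{enumerate}[$R1.$]
\setlength{\itemsep}{0pt}
\item A 3-vertex in a triangle receives $\frac13$ from each of the other two vertices of the triangle.
\item A 3-vertex in no triangle receives $\frac16$ from each neighbor.
\end{enumerate}
Let $ch^*(v)$ be the final charge. By Lemmas \ref{lem-cherry} and \ref{lem-adjacent}, only $4^+$-vertices send charge. Such a vertex sends at most $\frac13$ for each triangle containing it, and at most $\frac16$ along each edge that lies in no triangle. By Lemma \ref{lem-diamond}, it sends at most $d(v)/6$ in all. Consequently,
$$ch^*(v)\le\begin{cases}0&\text{if $v$ is a 3-vertex in no triangle,}\\ -\frac16&\text{if $v$ is a 3-vertex in a triangle,}\\ 5-\frac43d(v)\le-\frac13&\text{if $v$ is a $4^+$-vertex.}\end{cases}$$

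If $t(G)=0$, then $\rho(G)=\sum_vch^*(v)+1\le1$, a contradiction. So assume that $t(G)>0$. For a plain component $C$, let $k_C$ be the number of incidences between vertices of $C$ and marked triangles. Then $\sum_Ck_C=3t(G)$, and
$$\rho(G)-1=\sum_C\Big(1-\frac{k_C}3+\sum_{v\in V(C)}ch^*(v)\Big).$$
Since $G$ is connected, $k_C\ge1$. If $k_C=1$, then the vertex of $C$ lying in a marked triangle is a 2-vertex or a cut vertex, which is impossible. If $k_C=2$, then $C$ contains a $4^+$-vertex or two vertices that lie in triangles, so its total final charge is at most $-\frac13$. If $k_C\ge3$, then $1-k_C/3\le0$. Every term of the sum is therefore nonpositive, and $\rho(G)\le1$. This contradiction proves Theorem \ref{thm-marked}. \qed

\section{The proofs of Theorems \ref{thm-46} and \ref{thm-triples}}

The hypotheses of both theorems pass to subgraphs. It therefore suffices to show that no minimal null graph satisfies them.

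Throughout this section, $G$ is a simple planar minimal null graph without 4-cycles. By Lemma \ref{lem-conn}, it is 2-connected and has minimum degree at least $3$. No two triangles share an edge. We fix an embedding with as many 3-faces as possible, and mark all 3-faces.

\subsection{Faces of $G$}

Let $\mathcal F$ be the set of faces of length at least $5$, and let $|f|$ denote the length of $f$. Two faces are \emph{adjacent} if they share an edge. A 3-face shares at most one edge with any other face, since $G$ has no 2-vertex. For $f\in\mathcal F$, let $j(f)$ be the number of 3-faces adjacent to $f$. Let $t$ be the number of 3-faces, and let $h$ be the number of faces $f\in\mathcal F$ with $j(f)>0$. Then $\sum_fj(f)=3t$.

For a vertex $v$, let $k(v)$ be the number of faces of $\mathcal F$ containing $v$. Call $v$ \emph{light} if it is a 3-vertex on a 3-face. We say that $f\in\mathcal F$ has a \emph{plain corner} at $v$ if both edges of $f$ at $v$ are plain. The following facts are immediate from the edge-disjointness of the 3-faces.
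\begin{itemize}
\setlength{\itemsep}{0pt}
\item Always $k(v)\ge2$. If $v$ is incident with a plain edge and is not light, then $k(v)\ge3$.
\item If some face has a plain corner at $v$, then $k(v)\ge3$.
\item If $k(v)=3$ and $d(v)\ge4$, then at most one face has a plain corner at $v$.
\end{itemize}

\begin{lemma}\label{lem-euler}
The following inequalities hold:
\begin{align}
\sum_{f\in\mathcal F}(|f|-5)&<t+h,\label{eq-A}\\
\sum_{f\in\mathcal F}(|f|-7)-h+\sum_v(k(v)-2)&<0,\label{eq-B}\\
\sum_{f\in\mathcal F}(|f|-9)+\sum_v(2k(v)-4)&<0.\label{eq-C}
\end{align}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$ and $m=|E(G)|$. Euler's formula $n-m+|\mathcal F|+t=2$ gives
\begin{align}
5n-3m&=10-2t+\sum_{f\in\mathcal F}(|f|-5),\label{eq-E1}\\
\sum_v(k(v)-2)&=2m-3t-2n=2|\mathcal F|-t-4.\label{eq-E2}
\end{align}
Theorem \ref{thm-marked}, applied with no marked triangles, gives $5n-3m\le2$. Hence $\sum_f(|f|-5)<2t$. Adding twice \eqref{eq-E2} yields \eqref{eq-C}. This also proves \eqref{eq-A} when $t=0$.

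Let $t>0$. Deleting the edges of the 3-faces leaves a plane graph with at least $|\mathcal F|-h+1$ faces. By Euler's formula, its number $c$ of components satisfies
$$c\ge n-(m-3t)+(|\mathcal F|-h+1)-1=2+2t-h.$$
Theorem \ref{thm-marked} gives $5n-3m\le2-c+t\le h-t$, and \eqref{eq-A} follows from \eqref{eq-E1}. Finally, \eqref{eq-B} follows by adding \eqref{eq-E2} to \eqref{eq-A}.
\end{proof}

\begin{lemma}\label{lem-lengths}
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item If a triangle shares exactly one edge with a cycle $C$ of length at most $8$, then its third vertex is not on $C$.
\item Let $f\in\mathcal F$. If $|f|\le7$, or if $|f|=8$ and $G$ has no 6-cycle, then $G$ has cycles of all lengths from $|f|$ to $|f|+j(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the other two edges of the triangle are chords of $C$. They cut off two arcs of total length at most $7$. One of these arcs has length $2$ or $3$, and in either case $G$ has a 4-cycle.

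(2) By (1), it suffices to show that the 3-faces adjacent to $f$ have distinct third vertices. Suppose that two of them have the same third vertex $w$. Their edges on $f$ are vertex-disjoint, and deleting these edges from the boundary of $f$ leaves two arcs. Both ends of each arc are adjacent to $w$. As $G$ has no 4-cycle, each arc has length at least $3$. Hence $|f|=8$, and each arc forms a 5-cycle with $w$. Such a 5-cycle shares exactly one edge with a triangle, so $G$ has a 6-cycle by (1).
\end{proof}

\begin{lemma}\label{lem-faces}
Every 5-face and every 6-face is bounded by an induced cycle. If a 5-face shares an edge $uv$ with a 5- or 6-face, then $u$ and $v$ are their only common vertices.
\end{lemma}

\begin{proof}
Since $G$ has no 4-cycle, the only possible chord is an edge $xz$, where $xyz$ is a path on a 6-face $f$. The triangle $xyz$ is not a face, since $d(y)\ge3$, and $xz$ lies in no other triangle. Redrawing $xz$ inside $f$ would increase the number of 3-faces. This proves the first statement.

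Suppose that the two faces have a further common vertex $w$. If $w$ is adjacent to $v$, then both faces contain the path $uvw$ by the first statement, so $d(v)=2$. Hence $w$ is not adjacent to $v$, and likewise not to $u$. On the 5-face, $w$ is then at distance $2$ from both $u$ and $v$. On the other face, it is at distance $2$ from one of them, say $v$. The middle vertices of the two resulting paths from $v$ to $w$ are distinct, since they are adjacent to $v$. So the two paths form a 4-cycle, a contradiction.
\end{proof}

\subsection{Discharging for each class}

\begin{claim}\label{claim-one}
Some face $f\in\mathcal F$ has $j(f)>0$ and $|f|<6+j(f)/3$. Some face $f\in\mathcal F$ has $j(f)>0$ and $|f|\le7$.
\end{claim}

\begin{proof}
If the first statement fails, then $\sum_f(|f|-5)\ge h+\frac13\sum_fj(f)=h+t$, contrary to \eqref{eq-A}.

If the second fails, then $\sum_f(|f|-5)\ge3h$. The adjacency graph between the $t$ faces of length $3$ and the $h$ faces adjacent to them is simple, planar and bipartite, with $3t$ edges. Hence $3t\le2(t+h)$, and so $3h\ge t+h$. This again contradicts \eqref{eq-A}.
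\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-46}]
Assume that $G$ has no 6-cycle. By Lemma \ref{lem-lengths}, every 5-face has $j(f)=0$. The second statement of Claim \ref{claim-one} therefore gives a 7-cycle, which settles condition (2) for $k=7$.

Every face with $|f|\ge9$ satisfies $|f|\ge6+j(f)/3$. So the first statement of the claim gives a 7-face with $j(f)\ge4$ or an 8-face with $j(f)\ge7$. Either face violates conditions (1) and (3). By Lemma \ref{lem-lengths}, either one also yields cycles of lengths $8$, $9$, $10$ and $11$, which violates the remaining cases of (2).
\end{proof}

Theorem \ref{thm-46} contains the cases $(6,7)$, $(6,8)$ and $(6,9)$ of Theorem \ref{thm-triples}. If $G$ has no 5- or 7-cycle, then every 6-face has $j(f)=0$ by Lemma \ref{lem-lengths}. This contradicts Claim \ref{claim-one}, and settles the case $(5,7)$. The next three claims treat the remaining pairs.

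\begin{claim}
$G$ has a 5-cycle or an 8-cycle.
\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{lem-lengths}, $j(f)\le1$ for each 6-face and $j(f)=0$ for each 7-face. All other faces of $\mathcal F$ have length at least $9$.

Give each $f\in\mathcal F$ the charge $|f|-9$, and each vertex $v$ the charge $2k(v)-4$. A vertex $v$ with $k(v)\ge3$ sends the following amount to each incident 6- or 7-face $f$:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\frac23$ if $d(v)=3$;
\item $1$ if $d(v)\ge4$ and $f$ has a plain corner at $v$;
\item $\frac12$ otherwise.
\end{itemize}
If $k(v)=3$, then $v$ sends at most $2$. If $k(v)\ge4$, then it sends at most $k(v)\le2k(v)-4$.

A 7-face, or a 6-face with $j(f)=0$, receives at least $6\cdot\frac23=4$. Let $f$ be a 6-face with $j(f)=1$. It has four plain corners. By Lemmas \ref{lem-local}(3) and \ref{lem-faces}, it contains a $4^+$-vertex $v$. If $f$ has a plain corner at $v$, then $f$ receives at least $1+3\cdot\frac23=3$. Otherwise $v$ is still incident with a plain edge of $f$, so $k(v)\ge3$, and $f$ receives at least $4\cdot\frac23+\frac12>3$.

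All final charges are nonnegative, contrary to \eqref{eq-C}.
\end{proof}

\begin{claim}
$G$ has a 7-cycle or an 8-cycle.
\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{lem-lengths}, $j(f)\le1$ for each 5-face and $j(f)=0$ for each 6-face. All other faces of $\mathcal F$ have length at least $9$; call them \emph{long}. By Lemma \ref{lem-faces}, no two 5-faces are adjacent.

We use the same initial charges as in the previous proof. A vertex $v$ with $k(v)\ge3$ sends $\frac12$ to each incident 6-face. For each plain edge $vw$ of a 5-face $f$, it sends $\frac12$ to $f$, and a \emph{supplement} of $\frac12$ if $w$ is light.

Suppose that $vw$ is a plain edge of a 5-face $f$, with $w$ light. Both faces containing $vw$ are adjacent to the 3-face at $w$, so the one other than $f$ is long. Since $j(f)=1$, the face $f$ has a plain corner at $v$. In particular $k(v)\ge3$, and $v$ sends $1$ for this edge. A plain edge of $f$ with no light end brings $\frac12$ from each end. Thus every 5-face receives at least $1$ for each of at least four plain edges. Every 6-face receives $3$.

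Now consider a vertex $v$, and count each supplement against the long face that contains the edge concerned. Then every face at $v$ accounts for at most $1$, which suffices if $k(v)\ge4$. Let $k(v)=3$. If no 5-face has a plain corner at $v$, then $v$ sends no supplement, and it sends at most $\frac32$ in all. If a 5-face $f$ has a plain corner at $v$, then the other two faces of $\mathcal F$ at $v$ are adjacent to $f$. Each is a 6-face or a long face, and accounts for at most $\frac12$. So $v$ sends at most $2$.

All final charges are nonnegative, contrary to \eqref{eq-C}.
\end{proof}

\begin{claim}
$G$ has a 7-cycle or a 9-cycle.
\end{claim}

\begin{proof}
Suppose not. Again $j(f)\le1$ for each 5-face and $j(f)=0$ for each 6-face. By Lemma \ref{lem-faces} and the absence of 9-cycles, no 5-face is adjacent to a 6-face, and no 3-vertex lies on three 5-faces.

Moreover, a 5-face $f$ with $j(f)=1$ is adjacent to no 5-face. Otherwise the union of the two faces is bounded by an 8-cycle $C$, and the 3-face adjacent to $f$ shares one or two edges with $C$. In the first case $G$ has a 9-cycle by Lemma \ref{lem-lengths}(1). In the second it has a 7-cycle.

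Give each vertex $v$ the charge $k(v)-2$. Give $f\in\mathcal F$ the charge $|f|-7$ if $j(f)=0$, and $|f|-8$ otherwise. Only 5- and 6-faces have negative charge. At each of its plain corners, such a face receives from the vertex
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $1$ if it is a 5-face with $j(f)=1$;
\item $\frac25$ if it is a 5-face with $j(f)=0$;
\item $\frac16$ if it is a 6-face.
\end{itemize}
These faces have three, five and six plain corners, respectively, so each ends with charge $0$.

Let $v$ be a vertex that sends charge. Then $k(v)\ge3$. If a face receives $1$ from $v$, then the two faces next to it around $v$ belong to $\mathcal F$ and receive nothing. Hence $v$ sends at most $k(v)/2$, which suffices if $k(v)\ge4$. Let $k(v)=3$. If $d(v)\ge4$, then $v$ sends charge to only one face. If $d(v)=3$, then the three faces at $v$ are pairwise adjacent, and $v$ sends at most $\max\{1,\,2\cdot\frac25,\,3\cdot\frac16\}=1$.

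All final charges are nonnegative, contrary to \eqref{eq-B}.
\end{proof}

This completes the proof of Theorem \ref{thm-triples}.

\end{document}
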